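\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,latexsym,indentfirst}
\usepackage{geometry}
\def\dbl{\lbrace\kern-3pt\lbrace}
\def\dbr{\rbrace\kern-3pt\rbrace}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\tr{\mathrm{tr}\,}
\def\ad{\mathrm{ad}\,}
\def\per{\mathrm{per}}
\def\gr{\mathrm{gr}\,}
\def\trdeg{\mathrm{trdeg}\,}
\def\GL{\mathrm{GL}}
\def\Wt{\widetilde{W}}

\begin{document}

\sloppy

\hfill{16W99, 17B63, 37J30, 37J35 (MSC2020)}

\begin{center}
{\Large
Integrable Hamiltonians for double brackets\\[3pt] in two variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A two-dimensional double Lie algebra of weight~1 gives a modified double Poisson bracket on noncommutative Laurent polynomials in two variables. We show that a Hamiltonian for this bracket, with the origin inside its Newton polygon, can be integrable only if the level curves of its commutative image are elliptic. Otherwise it has no higher symmetries, and its matrix system is not Liouville integrable for any size $N\geq2$. Conversely, every Laurent polynomial supported in a reflexive polygon has an explicit noncommutative lift with a second integral. Hence a nondegenerate Laurent polynomial has an integrable lift exactly when its Newton polygon is one of the sixteen reflexive polygons. The obstruction also applies to the constant double Poisson bracket. It shows that the matrix oscillator has an additional integral if and only if its potential has degree at most four.
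\end{abstract}

\section{Introduction}

{\bf Double Poisson algebras} were proposed by M.~Van den Bergh~\cite{VdB} as structures on an associative algebra which induce Poisson brackets on all its representation spaces. If brackets are needed only for conjugation-invariant functions, then weaker structures suffice. These are the $H_0$-Poisson structures of W.~Crawley-Boevey~\cite{CB} and the {\bf modified double Poisson brackets} of S.~Arthamonov~\cite{A15,A17}. M.~Goncharov and V.~Gubarev~\cite{GG} proved that each finite-dimensional {\bf $\lambda$-double Lie algebra} produces a modified bracket on a free algebra. M.~Fairon~\cite{Fairon} generalized their construction and extended it to Laurent polynomials.

Modified brackets were invented in order to do Hamiltonian mechanics. The first of them is defined on $\CC\langle u^{\pm1},v^{\pm1}\rangle$ by
\begin{equation}\label{bracket}
\dbl u,v\dbr=-vu\otimes1,\quad \dbl v,u\dbr=uv\otimes1,\quad \dbl u,u\dbr=\dbl v,v\dbr=0 .
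\end{equation}
In the generators $f_1=u$, $f_2=v^{-1}$ it reads $\dbl f_1,f_2\dbr=-\dbl f_2,f_1\dbr=f_1\otimes f_2$. So it comes from the 1-double Lie algebra of~\cite[Example~2]{GG} in dimension two. The Hamiltonian $u+v+u^{-1}+v^{-1}+u^{-1}v^{-1}$ generates the {\bf Kontsevich system}
$$
\dot u=uv-uv^{-1}-v^{-1},\qquad \dot v=-vu+vu^{-1}+u^{-1}.
$$
M.~Kontsevich conjectured that this system is integrable, and T.~Wolf and O.~Efimovskaya found a Lax pair for it~\cite{WE}, see also~\cite{Kon}.

Which Hamiltonians share this property? For commuting $u,v$ all of them do, since there is only one degree of freedom. In the noncommutative setting, A.~Mikhailov and V.~Sokolov~\cite{MS} took the existence of {\bf higher symmetries} as the test of integrability and classified systems of low degree, see also~\cite{SW}. Searches of this kind fix the degrees of the system and of the symmetry in advance. Further integrable examples come from matrix models~\cite{Poly}, matrix Painlev\'e equations~\cite{BCR}, networks~\cite{AOS} and dimer models~\cite{GKen,GKon}. We do not know of an earlier criterion which excludes symmetries of all degrees for a general class of such Hamiltonians.

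We give such a criterion. It depends only on the commutative image $\bar h$ of the Hamiltonian~$h$. Suppose that the origin is an interior point of the Newton polygon of~$\bar h$, and that the generic level curves of~$\bar h$ have genus at least two. Then, whatever the ordering of the letters in~$h$ is, and whatever terms from the commutator ideal it contains,
\begin{itemize}
\item $h$ has no higher symmetries and no additional trace integrals (Theorem~1);
\item the system on $N\times N$ matrices is not Liouville integrable by rational functions for any $N\geq2$ (Theorem~2).
\end{itemize}

In the opposite direction, recall that a lattice polygon is {\bf reflexive} if the origin is its only interior lattice point. For every Laurent polynomial supported in such a polygon we write down a noncommutative lift and a second integral (Theorem~3). Thus, for a nondegenerate Laurent polynomial with the origin inside its Newton polygon, we obtain (Theorem~4)
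$$
\begin{matrix}\mbox{some lift has}\\ \mbox{a higher symmetry}\end{matrix}
\Longleftrightarrow
\begin{matrix}\mbox{some lift is Liouville}\\ \mbox{integrable for }N=2\end{matrix}
\Longleftrightarrow
\begin{matrix}\mbox{the Newton polygon}\\ \mbox{is reflexive}\end{matrix}
$$
There are sixteen reflexive polygons, and the Kontsevich system belongs to a pentagon from this list. Theorem~3 should be compared with the commuting dimer Hamiltonians of A.~Goncharov and M.~Kontsevich~\cite{GKon}. Our proof does not use them.

Theorems~1 and~2 also hold for the constant double Poisson bracket on $\CC\langle u,v\rangle$. It follows that the matrix oscillator $\ddot u=-U'(u)$ has an additional integral if and only if $\deg U\leq4$ (Corollary~2). The integrability of the quartic oscillator is known~\cite{Poly,BCR}.

The method is to expand in powers of the commutator of $u$ and $v$ and to average over cycles of the level curves. The use of leading terms of integrals is taken from the nonintegrability theory of Poincar\'e and S.~Ziglin~\cite{Ziglin}. The new point is that the first noncommutative correction to the flow represents the {\em intersection form} of the level curve. In genus at least two this form does not vanish on the cycles of zero period, and this is the obstruction.

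Our classification concerns the commutative images of integrable Hamiltonians. We do not describe all integrable lifts of a given polynomial. We also leave open the existence of integrable lifts for degenerate polynomials of genus one whose polygons are not reflexive, and the case when the origin is not an interior point.

The paper is arranged as follows.
In~\S2, we collect facts on the two brackets, the commutator filtration and the level curves.
In~\S3, we compute the obstruction.
In~\S4, we apply it to symmetries, and in~\S5, to matrix systems.
In~\S6, we construct the integrable Hamiltonians and complete the classification.

\section{Preliminaries}

\subsection{Two double brackets}

We work over $\CC$ and treat two cases together.

{\bf Case I}. $A=\CC\langle u^{\pm1},v^{\pm1}\rangle$ with the bracket~\eqref{bracket}. We put
$$
c=uvu^{-1}v^{-1},\quad t=c-1,\quad \cC=\CC[c^{\pm1}],\quad \varepsilon=uv .
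$$

{\bf Case II}. $A=\CC\langle u,v\rangle$ with $\dbl v,u\dbr=-\dbl u,v\dbr=1\otimes1$ and $\dbl u,u\dbr=\dbl v,v\dbr=0$. We put
$$
t=uv-vu,\quad \cC=\CC[t],\quad \varepsilon=1 .
$$

Let $|a|$ be the class of $a\in A$ in $|A|=A/[A,A]$. For $f\in|A|$, the usual cyclic derivatives $\partial_uf,\partial_vf\in A$ satisfy $Y(f)=|\partial_uf\,Y(u)+\partial_vf\,Y(v)|$ for every derivation~$Y$, and
\begin{equation}\label{cyc}
[u,\partial_uf]+[v,\partial_vf]=0 .
\end{equation}
Multiplying the tensor factors of the double bracket, we get the Hamiltonian derivation~$X_f$ of~$A$:
\begin{equation}\label{Xf}
\begin{array}{lll}
\mbox{Case I:} & X_f(u)=uv\,\partial_vf, & X_f(v)=-vu\,\partial_uf;\\[2pt]
\mbox{Case II:} & X_f(u)=\partial_vf, & X_f(v)=-\partial_uf .
\end{array}
\end{equation}
Let $\cM_N$ be the variety of representations of $A$ by $N\times N$ matrices. For a conjugation-invariant rational function $F$ on $\cM_N$, define matrices $\partial_uF,\partial_vF$ by $dF=\tr(\partial_uF\,du+\partial_vF\,dv)$. They satisfy~\eqref{cyc}, and~\eqref{Xf} defines a vector field~$X_F$.

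{\bf Proposition 1}~\cite{A15,A17,VdB}.
The operation $\{f,g\}=X_f(g)$ is a Lie bracket on $|A|$, and $[X_f,X_g]=X_{\{f,g\}}$. The same holds for invariant rational functions on~$\cM_N$.

We need three more remarks. First, $X_f(t)=0$, and likewise $X_F(t)=0$. In Case~II this is~\eqref{cyc}. In Case~I we have $X_f(uv)=uv\kappa$ and $X_f(vu)=vu\kappa$, where
$\kappa=\partial_vf\cdot v-u\,\partial_uf=v\,\partial_vf-\partial_uf\cdot u$.

Second, $X_f=0$ only for constant~$f$. Indeed, if $f$ is a nontrivial cyclic word, then $u\partial_uf$ and $v\partial_vf$ are combinations of its rotations and are not both zero.

Third, $X_{|c^j|}=j\,\ad c^j$ in Case~I and $X_{|t^j|}=j\,\ad t^{j-1}$ in Case~II, where $\ad z=[z,\cdot\,]$. So the derivations $X_f$ with $f\in|\cC|$ form the space $\ad\cC$.

{\bf Definition 1}.
Let $h\in|A|$. A {\em symmetry} of $h$ is a derivation of $A$ commuting with~$X_h$. It is called {\em higher} if it is not in $\CC X_h+\ad\cC$. A {\em trace integral} is an element $f\in|A|$ with $\{h,f\}=0$. It is called {\em additional} if it is not in $\CC h+|\cC|$.

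By the remarks above, an additional trace integral $f$ gives a higher symmetry~$X_f$.

The quotient of $\cM_N$ by conjugation has dimension $N^2+1$. Its generic symplectic leaves are obtained by fixing the conjugacy class of~$t$ and have codimension $N-1$. This explains the number in the next definition.

{\bf Definition 2}.
A Hamiltonian $h$ is {\em Liouville integrable on $N\times N$ matrices} if $X_h$ has $N(N+1)/2$ algebraically independent, pairwise commuting, invariant rational first integrals on~$\cM_N$.

\subsection{The commutator filtration}

Put $J=AtA$. Then $R=A/J$ is the ring of commutative Laurent polynomials or polynomials, respectively. Let $T=\mathrm{Spec}\,R$. The image of $h\in|A|$ in $R$ is denoted by~$\bar h$, and $h$ is called a {\em lift} of~$\bar h$. We view elements of $R^{\otimes(n+1)}$ as functions of points $\rho_0,\ldots,\rho_n\in T$. A single subscript $i$ on a function or a vector field means that it is taken at~$\rho_i$.

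Consider a diagonal representation with entries $\rho_i=(u_i,v_i)$ and perturb it by off-diagonal entries $u_{ij},v_{ij}$. To the first order, for $a\in A$ and $i\neq j$ we have
\begin{equation}\label{lin}
a_{ij}=a_u(\rho_i,\rho_j)u_{ij}+a_v(\rho_i,\rho_j)v_{ij},\qquad
t_{ij}=\frac{(u_i-u_j)v_{ij}-(v_i-v_j)u_{ij}}{\varepsilon_j}.
\end{equation}
Here $a_u,a_v\in R\otimes R$ restrict on the diagonal to the partial derivatives of the image of~$a$ in~$R$. For upper triangular matrices and $j=i+1$ these formulas are exact. Applying them to a conjugation, we get
\begin{equation}\label{diff}
a_u(\rho_i,\rho_j)(u_i-u_j)+a_v(\rho_i,\rho_j)(v_i-v_j)=a(\rho_i)-a(\rho_j).
\end{equation}

{\bf Lemma 1}.
a) We have $\bigcap_nJ^n=0$. The map $a_0\otimes\ldots\otimes a_n\mapsto a_0ta_1\ldots ta_n$ is an isomorphism $R^{\otimes(n+1)}\to J^n/J^{n+1}$.

b) Let $Y$ be a derivation with $Y(t)=0$ and $Y(A)\subset J^n$, $n\geq1$. Then there is $\tilde g\in J^n$ such that $Y-\ad\tilde g$ takes values in $J^{n+1}$.

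c) Let $p$ be a formal power series. If $z\in A$ is congruent to $p(t)$ modulo every~$J^n$, then $z\in\cC$. If a derivation $Y$ of $A$ is congruent to $\ad p(t)$ modulo every~$J^n$, then $Y\in\ad\cC$.

{\sc Proof}.
a) In Case~II, elements of $J^n$ have no terms of degree less than $2n$. In Case~I, the ideal $J$ lies in the augmentation ideal, whose powers have zero intersection~\cite{Fox}.

The map is clearly well defined and onto. Send $u$ to $\mathrm{diag}(u_0,\ldots,u_n)$ and $v$ to $\mathrm{diag}(v_0,\ldots,v_n)+\sum E_{i,i+1}$. By~\eqref{lin}, $t$ goes to a strictly upper triangular matrix with all $t_{i,i+1}\neq0$. So $J^{n+1}$ goes to zero, and the corner entry of $a_0t\ldots ta_n$ is $\prod t_{i,i+1}\prod a_i(\rho_i)$. This proves injectivity.

b) Let $y,y'\in R^{\otimes(n+1)}$ be the classes of $Y(u),Y(v)$. Since $Y(uv-vu)\in J^{n+1}$, we have $y(v_n-v_0)=y'(u_n-u_0)$. Hence $y=g(u_n-u_0)$ and $y'=g(v_n-v_0)$ for some $g\in R^{\otimes(n+1)}$. Take a representative $\tilde g$ of~$g$.

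c) In Case~II, comparing degrees shows that $p$ is a polynomial. In Case~I, let $A$ act on the free $\CC[q^{\pm1}]$-module $M$ with a basis $e_i$, $i\in\ZZ$, by
$$
ue_i=e_{i+1},\qquad ve_i=qe_i\ \ (i<0),\qquad ve_i=e_i\ \ (i\geq0).
$$
Then $ce_0=qe_0$ and $ce_i=e_i$ for $i\neq0$, so $J^nM\subset(q-1)^nM$. The coefficients of $e_0$ in $ze_0$ and in $Y(u)e_{-1}$ are Laurent polynomials in~$q$. Their Taylor series at $q=1$ are $p(q-1)$ and $p(q-1)-p(0)$, respectively. Thus in both cases $p(t)$ is the expansion of an element of~$\cC$, and it remains to apply~a).
\hfill $\square$

From now on we identify $J^n/J^{n+1}$ with $R^{\otimes(n+1)}$. If a derivation kills $t$ and induces $\eta$ on~$R$, then it acts on this space as $\eta_0+\ldots+\eta_n$.

\subsection{Level curves}

The derivation $X_h$ induces on $T$ the vector field $\xi$ with
$\xi(u)=\varepsilon\,\partial\bar h/\partial v$ and $\xi(v)=-\varepsilon\,\partial\bar h/\partial u$.

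{\bf Definition 3}.
A Hamiltonian $h$ is {\em admissible} if $\bar h=\varphi(W)$ for a nonconstant polynomial $\varphi$ and $W\in R$, and the following holds.
\begin{enumerate}
\item[(i)] For generic $s$, the curve $C_s=\{W=s\}\subset T$ is irreducible.
\item[(ii)] The 1-form $\omega$ on $C_s$ with $\omega(\xi)=1$ extends holomorphically to the smooth completion~$\overline{C}_s$.
\item[(iii)] Not all periods of $\omega$ are locally constant in~$s$.
\end{enumerate}
The genus of $\overline{C}_s$ is called the {\em genus} of~$h$.

By~(ii), the genus is positive. Generic values $s$ are always taken from a cofinite set over which $W$ is a locally trivial fibration with smooth fibres and $\varphi'\neq0$.

{\bf Proposition 2}.
In Case~I, a Hamiltonian $h$ is admissible if the origin is an interior point of the Newton polygon of~$\bar h$.

{\sc Proof}.
Consider the Stein factorization $T\to B\to\CC$ of~$\bar h$, where $B$ is a smooth affine rational curve. A nonconstant unit on $B$ would give a nonconstant monomial algebraically dependent on~$\bar h$. This is impossible, as the Newton polygon is two-dimensional. So $B=\CC$, and we get $\varphi$ and $W$ satisfying~(i). The origin is also inside the Newton polygon of~$W$.

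Take a smooth toric compactification of $T$ whose fan refines the normal fan of this polygon. The form $\Omega=du\wedge dv/(uv)$ has simple poles along the boundary~$D$. The function $W$ has a pole along each component of~$D$ and has no indeterminacy at the nodes of~$D$. Resolve the indeterminacy of $W$ by blow-ups. Each centre is a smooth point of the polar divisor of $\Omega$ or lies outside it, so no new poles appear. On the resulting surface, $\Omega$ is therefore holomorphic outside the fibre $W=\infty$. Since $\Omega=\pm\varphi'(W)\,dW\wedge\omega$, we obtain~(ii).

Suppose that all periods are constant. By Riemann's bilinear relations, so is the area $\int_{C_s}|\omega|^2$. Then the volume of $\{r\leq|W|\leq2r\}$ with respect to $|\Omega|^2$ grows at least as~$r^2$. On the other hand, after further blow-ups the fibre at infinity has normal crossings, and $\Omega$ has at most logarithmic poles along it. In local coordinates with $1/W=x^ay^b$ we see that this volume is $O(\log r)$. The contradiction proves~(iii).
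\hfill $\square$

{\bf Example 1}.
In Case~II, let $\bar h=v^2/2+U(u)$ with $\deg U=d\geq3$. The form $\omega=du/v$ is holomorphic. Rescaling the variables shows that its periods are $O(|s|^{1/d-1/2})$ as $s\to+\infty$. So $h$ is admissible of genus $\lfloor(d-1)/2\rfloor$.

{\bf Example 2}.
In Case~II, let $\bar h$ have degree $d\geq3$ and a top homogeneous part without multiple factors. Then $\overline{C}_s$ is a smooth plane curve, $\omega$ is holomorphic, and its periods are $O(|s|^{2/d-1})$. So $h$ is admissible of genus $(d-1)(d-2)/2$.

\section{The obstruction}

In~\S\S3--5, $h$ is an admissible Hamiltonian and $X=X_h$. On a product of copies of $T$ we write $\Xi=\sum_i\xi_i$. For $\gamma\in H_1(C_s,\CC)$ put $\per(\gamma)=\int_\gamma\omega$. We call $\gamma$ a {\em null class} if $\per(\gamma)=0$.

We first show that the flows on different level curves have no resonances.

{\bf Lemma 2}.
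Let $z=(z_1,\ldots,z_m)$ be parameters, $\Xi(z)=0$.

a) If $0\neq Q\in R^{\otimes N}[z]$ divides $\Xi(Q)$, then $Q$ divides a nonzero polynomial in $W_1,\ldots,W_N,z$.

b) A rational function on $T^N\times\CC^m$ killed by $\Xi$ is a rational function of $W_1,\ldots,W_N,z$. If it is regular, then it is a polynomial in these variables.

{\sc Proof}.
a) Assume the contrary. Then for generic $s_1,\ldots,s_N,z$ the zeros of $Q$ form a nonempty $\Xi$-invariant divisor on $C_{s_1}\times\ldots\times C_{s_N}$. One of its components $Z$ dominates the product of all factors but one. Let the omitted factor be the first, and let $\delta>0$ be the degree of the projection. Then $Z$ defines a morphism
$$
\overline{C}_{s_2}\times\ldots\times\overline{C}_{s_N}\to\mathrm{Pic}^\delta(\overline{C}_{s_1}).
$$
The form $\omega_1$ gives an invariant 1-form on the target. Its pull-back is a sum $\sum_{j>1}\theta_j$ of holomorphic forms on the factors. At a generic point it equals the sum of $\omega_1$ over the $\delta$ sheets of~$Z$. Since $\Xi$ is tangent to $Z$ and $\omega_1(\Xi)=1$, we get $\sum_{j>1}\theta_j(\xi_j)=\delta$. The summands depend on different variables, so they are constants~$k_j$. Thus $\theta_j=k_j\omega_j$ and $\sum k_j=\delta$.

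Let all $s_j$ vary in a small disc, over which we trivialize the homology. By~(iii), there is an integral class $\gamma$ whose period $\per_s(\gamma)$ is not constant. The periods of $\theta_j$ are periods of~$\omega_1$. Hence there are integral classes $\gamma_j$ with
$$
\sum_{j>1}\frac{\per_{s_1}(\gamma_j)}{\per_{s_j}(\gamma)}=\delta .
$$
There are countably many choices of the omitted factor, of $\delta$ and of the~$\gamma_j$. So one such equality holds identically in $s_1,\ldots,s_N$. Varying $s_j$, we see that every numerator vanishes. Then $\delta=0$, a contradiction.

b) Let $\Xi(P/Q)=0$ with coprime $P,Q$. Then $\Xi(P)/P=\Xi(Q)/Q$ is regular. So a) applies to $P-yQ$, where $y$ is a new parameter, and $P/Q$ is algebraic over $\CC(W_1,\ldots,W_N,z)$. By~(i), it belongs to this field. The map $W\colon T\to\CC$ is flat. It is also onto, since otherwise some $W-s$ is a monomial and the genus is zero. This gives the last statement.
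\hfill $\square$

Fix a preimage $\Wt\in A$ of~$W$. Since $\xi(W)=0$, we have $X(\Wt)\in J$. Let
$$
w=w(\rho_0,\rho_1)\in R\otimes R
$$
be its class in $J/J^2$. For a regular function $G$ on $C_{s_0}\times\ldots\times C_{s_n}$ and classes $\gamma_i\in H_1(C_{s_i},\CC)$, define the {\em average}
$$
\langle G\rangle_{\gamma_0,\ldots,\gamma_n}=\int_{\gamma_0\times\ldots\times\gamma_n}G\;\omega_0\wedge\ldots\wedge\omega_n .
$$
It vanishes on the image of each $\xi_i$, and functions of $W_0,\ldots,W_n$ can be taken out of it.

{\bf Proposition 3}.
For $\gamma,\gamma'\in H_1(C_s,\CC)$ we have
$$
\langle w\rangle_{\gamma,\gamma'}=\pm\frac{2\pi i}{\varphi'(s)}\,(\gamma\cdot\gamma'),
$$
where $\gamma\cdot\gamma'$ is the intersection number.

{\sc Proof}.
The derivation $X$ defines a vector field on the variety of upper triangular $2\times2$ representations. It acts as $\xi_0+\xi_1$ on the diagonal entries, and
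\begin{equation}\label{triang}
X(t_{01})=0,\qquad X(\Wt_{01})=w(\rho_0,\rho_1)\,t_{01}.
\end{equation}
Consider the invariant locus where $\rho_0,\rho_1\in C_s$ and $\rho_0\neq\rho_1$. By~\eqref{lin} and~\eqref{diff}, on this locus $\Wt_{01}=G\,t_{01}$ with
$$
G=\frac{\varepsilon_1\Wt_v(\rho_0,\rho_1)}{u_0-u_1}=-\frac{\varepsilon_1\Wt_u(\rho_0,\rho_1)}{v_0-v_1}.
$$
The function $G$ is regular on $C_s\times C_s$ outside the diagonal, and~\eqref{triang} gives $w=(\xi_0+\xi_1)G$ there. Equivalently,
$$
w\,\omega_0\wedge\omega_1=d\bigl(G(\omega_1-\omega_0)\bigr).
$$

Let $\tau$ be a local coordinate on $C_s$ with $d\tau=\omega$. Then $du/d\tau=\varphi'(s)\varepsilon\,\partial W/\partial v$ and $dv/d\tau=-\varphi'(s)\varepsilon\,\partial W/\partial u$, and one of these is nonzero. Using the corresponding formula for~$G$, we find that near the diagonal
$$
G(\omega_1-\omega_0)=-\frac{d\log(\tau_0-\tau_1)}{\varphi'(s)}+(\mbox{a holomorphic form}).
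$$
By bilinearity, we may assume that $\gamma,\gamma'$ are smooth closed curves meeting transversally. Remove from the torus $\gamma\times\gamma'$ small discs around the points of the diagonal and apply Stokes' theorem. Each point contributes $\pm2\pi i/\varphi'(s)$ according to its intersection sign.
\hfill $\square$

{\bf Corollary 1}.
Let the genus of $h$ be at least two, and let $s$ be generic. For all $s_0,s_1$ close to $s$ there are null classes $\gamma_0,\gamma_1$ on $C_{s_0},C_{s_1}$ with $\langle w\rangle_{\gamma_0,\gamma_1}\neq0$.

{\sc Proof}.
Let $g$ be the genus. The null classes map onto a hyperplane in $H_1(\overline{C}_s,\CC)$. Its dimension $2g-1$ exceeds~$g$, so it is not isotropic. By Proposition~3, the statement holds for $s_0=s_1=s$. The space of null classes and the average depend continuously on $s_0,s_1$.
\hfill $\square$

In the sequel, {\em averaging at the pair $(i,j)$} means the following. We take all $s_k$ close to one generic value, choose $\gamma_i,\gamma_j$ as in Corollary~1, and choose the other $\gamma_k$ with period~1. This operation kills every function which does not depend on~$\rho_i$, or does not depend on~$\rho_j$. In particular, it kills $w(\rho_k,\rho_l)$ unless $\{k,l\}=\{i,j\}$. It does not kill $w(\rho_i,\rho_j)$.

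{\bf Lemma 3}.
Let the genus of $h$ be at least two. Let $r_0,r_1\in\CC(W_0,W_1)$, and let $w'$ be a rational function which is regular on the generic product $C_{s_0}\times C_{s_1}$. If
$$
(\xi_0+\xi_1)w'=(r_0\xi_0+r_1\xi_1)w,
$$
then $r_0=r_1$.

{\sc Proof}.
We have $\xi_0(w'-r_0w)+\xi_1(w'-r_1w)=0$. Take $\gamma_0,\gamma_1$ from Corollary~1 and integrate over~$\gamma_1$. We see that $\int_{\gamma_1}(w'-r_0w)\,\omega_1$ is constant on the connected curve~$C_{s_0}$. Since $\gamma_0$ is null, we get $\langle w'\rangle=r_0\langle w\rangle$. Symmetrically, $\langle w'\rangle=r_1\langle w\rangle$. So $r_0=r_1$ on an open set.
\hfill $\square$

\section{Absence of higher symmetries}

{\bf Theorem 1}.
Let $h$ be an admissible Hamiltonian of genus at least two. Then $\ker X_h=\cC$, and $h$ has no higher symmetries and no additional trace integrals.

{\sc Proof}.
We begin with a computation. For $g\in\CC[W_0,\ldots,W_n]$, let $\tilde g\in J^n$ be obtained by replacing each monomial $W_0^{k_0}\ldots W_n^{k_n}$ by $\Wt^{k_0}t\Wt^{k_1}\ldots t\Wt^{k_n}$. By the Leibniz rule, $X(\tilde g)$ lies in $J^{n+1}$ and has the class
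\begin{equation}\label{Xg}
\sum_{i=0}^nw(\rho_i,\rho_{i+1})\,g^{[i]},\qquad g^{[i]}=\frac{g^{(i+1)}-g^{(i)}}{W_i-W_{i+1}} .
\end{equation}
Here $g^{(j)}$ is $g$ evaluated at $W_0,\ldots,W_{n+1}$ with $W_j$ omitted. Averaging~\eqref{Xg} at the pair $(i,i+1)$ gives a nonzero multiple of~$g^{[i]}$. If all $g^{[i]}$ vanish, then $g$ is constant.

{\em Step 1: the kernel.}
Let $X(z)=0$ and $z\in J^n$. By Lemma~2, the class $g$ of $z$ is a polynomial in $W_0,\ldots,W_n$. Since $z-\tilde g\in J^{n+1}$ and $X(\tilde g)=-X(z-\tilde g)$, the function~\eqref{Xg} lies in the image of~$\Xi$. Its averages vanish, so $g$ is constant. Subtract $gt^n$ from $z$ and repeat. By Lemma~1c, $z\in\cC$.

{\em Step 2: the commutative part of a symmetry.}
Let $Y$ be a symmetry. It preserves the commutator ideal $J$ and induces a vector field $\eta$ on $T$ commuting with~$\xi$. By Lemma~2, $\eta(W)$ is a polynomial in~$W$. If it were nonzero, the local flow of $\eta$ would carry cycles on $C_s$ to cycles on all nearby level curves and would preserve~$\omega$. This contradicts~(iii). Hence $\eta(W)=0$ and $\eta=r\xi$ for a rational function~$r$. Since $\xi(r)=0$, we have $r\in\CC(W)$.

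Let us show that $Y(t)=0$. By Step~1, $Y(t)\in\cC$. In Case~I, the map $x\mapsto|x^{-1}Y(x)|$ is a homomorphism from the free group to~$|A|$, so $|c^{-1}Y(c)|=0$. The classes $|c^j|$ are linearly independent, and $Y(c)=0$ follows.

In Case~II, $Y(t)=[Y(u),v]+[u,Y(v)]$ has zero class in~$|A|$. The classes $|t^j|$, $j\neq1$, have different degrees. They are nonzero, because every traceless matrix is a commutator. Therefore $Y(t)=kt$ with $k\in\CC$. Restricting the class of $Y(t)$ in $R\otimes R$ to the diagonal, we find that $k$ is the divergence of $\eta=r(W)\xi$. So $k=0$.

Now let $w'$ be the class of $Y(\Wt)$ in $J/J^2$. The equality $[X,Y](\Wt)=0$ gives
$$
(\xi_0+\xi_1)w'=\bigl(r(W_0)\xi_0+r(W_1)\xi_1\bigr)w .
$$
By Lemma~3, $r$ is constant. After subtracting $rX$ we may assume that $Y(A)\subset J$.

{\em Step 3: higher orders.}
Suppose that $Y(A)\subset J^n$, $n\geq1$. Take $\tilde g$ from Lemma~1b and let $g$ be its class. From $[X,Y](u)=0$ we get $[X(\tilde g),u]\in J^{n+1}$, that is, $\Xi(g)=0$. So $g\in\CC[W_0,\ldots,W_n]$, and we may choose $\tilde g$ as at the beginning of the proof. The derivation $Y'=Y-\ad\tilde g$ takes values in $J^{n+1}$, and $Y'(t)=[t,\tilde g]$. We have
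$$
0=[X,Y](\Wt)=[X(\tilde g),\Wt]+X\bigl(Y'(\Wt)\bigr)-Y'\bigl(X(\Wt)\bigr).
$$
Consider the classes of the three terms in $J^{n+1}/J^{n+2}$. The first is~\eqref{Xg} multiplied by $W_{n+1}-W_0$. The second lies in the image of~$\Xi$. Since $Y'(atb)\equiv aY'(t)b$ modulo $J^{n+2}$, the class of $Y'(X(\Wt))$ is
$$
w(\rho_0,\rho_{n+1})\bigl(g^{(0)}-g^{(n+1)}\bigr).
$$
As $n\geq1$, the pair $(0,n+1)$ is different from each pair $(i,i+1)$. So averaging at $(i,i+1)$ kills the last two terms and gives $g^{[i]}=0$. Thus $g$ is constant, and the symmetry $Y-g\,\ad t^n$ takes values in $J^{n+1}$.

Repeating this step and applying Lemma~1c, we obtain $Y\in\ad\cC$. Hence there are no higher symmetries, and therefore no additional trace integrals.
\hfill $\square$

\section{Matrix systems}

Theorem~1 concerns formulas which are valid for matrices of all sizes at once. Now we fix the size and allow arbitrary rational integrals.

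{\bf Theorem 2}.
Let $h$ be an admissible Hamiltonian of genus at least two, and let $K$ be the field of invariant rational first integrals of $X_h$ on~$\cM_N$. Then $\trdeg K\leq2N-1$ for $N\geq3$, and $\trdeg K\leq2$ for $N=2$. In particular, $h$ is not Liouville integrable on $N\times N$ matrices for any $N\geq2$.

{\sc Proof}.
{\em Step 1: a slice.}
We expand functions on $\cM_N$ along the diagonal representations, with $\rho_i=(u_{ii},v_{ii})$ as coordinates on the base. By~\eqref{lin} and~\eqref{diff}, the linear parts of $\Wt_{ij}$ and $t_{ij}$ in the variables $u_{ij},v_{ij}$ have the determinant $(W_i-W_j)/\varepsilon_j$. Hence, near a generic diagonal representation, the equations $\Wt_{ij}=0$, $i\neq j$, define a smooth subvariety $\Sigma$ with local coordinates $\rho_i$ and $t_{ij}$, $i\neq j$. Regular functions on $\cM_N$ restrict to elements of $\cO[[t_{ij}]]$, where $\cO$ is the localization of $R^{\otimes N}$ at all nonzero polynomials in $W_1,\ldots,W_N$.

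The conjugates of $\Sigma$ fill an open set, so an invariant function is determined by its restriction to~$\Sigma$. We grade by the degree in the~$t_{ij}$ and call the lowest nonzero term of a function its {\em leading term}. A regular function invariant under the diagonal torus $H$ has no terms of degree one. For example, $t_{ii}$ begins in degree two or higher.

On invariant functions, $X$ acts as the vector field $X'$ on $\Sigma$ given by $X'(a)=X(a)+[B,a]$, $a\in A$. Here $B$ is the off-diagonal matrix which keeps $\Wt$ diagonal:
$$
B_{ij}=\frac{X(\Wt)_{ij}}{\Wt_{ii}-\Wt_{jj}}=\frac{w(\rho_i,\rho_j)}{W_i-W_j}\,t_{ij}+\ldots
$$
Let $B'$ be the linear part of~$B$. We have $X'(t)=[B,t]$. Therefore $X'=\Xi+X_1+\ldots$, where the omitted terms raise the degree by at least two, and
$$
X_1(\rho_i)=0,\qquad X_1(t_{ij})=\sum_{k\neq i,j}(B'_{ik}t_{kj}-t_{ik}B'_{kj}).
$$

{\em Step 2: leading terms of integrals.}
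Let $F\in K$. Write $F=P/Q$ with coprime regular functions $P,Q$. They are invariant, since $\mathrm{PGL}_N$ is connected and has no characters. From $X(F)=0$ it follows that $Q$ divides $X(Q)$. So the leading term $Q_0$ divides $\Xi(Q_0)$, and by Lemma~2 it divides a nonzero polynomial in the $W_i$ and~$t_{ij}$.

Consequently, $F=F_0+F_1+\ldots$, where the $F_k$ are homogeneous of consecutive degrees and are regular on $C_{s_1}\times\ldots\times C_{s_N}$ for generic $s_i$ and~$t_{ij}$. We have
$$
\Xi(F_0)=0,\qquad \Xi(F_1)+X_1(F_0)=0 .
$$
By Lemma~2, $F_0$ is a rational function of the $W_i$ and~$t_{ij}$. It is $H$-invariant.

Average the second equation at the pair $(i,j)$. The average of $B'$ is $\beta t_{ij}E_{ij}+\beta't_{ji}E_{ji}$ with $\beta\neq0$. The part of degree two of the equality $X'(t_{ii})=[B,t]_{ii}$ shows that $\sum_k(B'_{ik}t_{ki}-t_{ik}B'_{ki})$ lies in the image of~$\Xi$. Averaging it, we get $\beta'=\beta$. So for all $i\neq j$ the function $F_0$ is killed by the vector field
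\begin{equation}\label{Vij}
\dot x=[x_{ij}E_{ij}+x_{ji}E_{ji},\,x],
\end{equation}
where $x$ is the matrix with zero diagonal and with the entries $x_{kl}=t_{kl}$.

The $H$-invariant rational functions of $x$ carry the reduced Lie---Poisson bracket of~$\mathfrak{gl}_N$, and~\eqref{Vij} is the Hamiltonian field of $a_{ij}=x_{ij}x_{ji}$. For distinct $i,j,k$ put $p_{ijk}=x_{ij}x_{jk}x_{ki}$. Then
$$
\{a_{ij},a_{jk}\}=\pm(p_{ijk}-p_{ikj}),\qquad p_{ijk}p_{ikj}=a_{ij}a_{jk}a_{ki}.
$$
Thus $F_0$ commutes with the difference and the product of $p_{ijk}$ and $p_{ikj}$, and hence with each of them. The functions $a_{ij}$ and $p_{ijk}$ generate the field of $H$-invariants. So $F_0$ commutes with this whole field.

At a generic point~$x$, the Hamiltonian fields of the $H$-invariants and the action of $H$ span the space of all commutators $[b,x]$ with zero diagonal. Since $x$ is a regular matrix, this space is the common kernel of the differentials of $\tr x^2,\ldots,\tr x^N$. We conclude that $F_0$ is algebraic over
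\begin{equation}\label{field}
\CC(W_1,\ldots,W_N,\tr x^2,\ldots,\tr x^N).
\end{equation}

{\em Step 3: the bound.}
We use the argument of Ziglin's lemma~\cite{Ziglin}. Let $L\supset K$ be the function field of~$\Sigma$, and let $\gr K\subset\gr L$ be the algebras spanned by leading terms. Elements of $L$ whose leading terms are algebraically independent over $\gr K$ are algebraically independent over~$K$. Also, $\trdeg\gr L=\dim\Sigma=\trdeg L$. Hence $\trdeg K\leq\trdeg\gr K$, and by~\eqref{field} this is at most $2N-1$. For $N\geq3$ we have $2N-1<N(N+1)/2$.

{\em Step 4: the case $N=2$.}
Suppose that $\trdeg K\geq3$. Every leading term has the form $g(W_1,W_2)a_{12}^m$, and the integral $\tr t^2$ has the leading term $2a_{12}$. So there is $F=P/Q\in K$ whose leading term $g(W_1,W_2)$ has degree zero and is algebraically independent of $\varphi(W_1)+\varphi(W_2)$.

The leading terms of $P$ and $Q$ have equal degrees. If this degree were positive, both functions would vanish on the hypersurface of reducible representations. But they are coprime. Hence the value of $Q$ at an upper triangular representation is $Q_0(\rho_1,\rho_2)$, and $F$ is regular at all such representations lying over a generic product $C_{s_1}\times C_{s_2}$.

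The vector field $Y=X_F$ commutes with $X$ and kills~$t$. At a triangular representation, $F$ does not change under strictly upper triangular variations. So $\partial_uF$ and $\partial_vF$ are upper triangular, and $Y$ is tangent to the triangular locus. On the diagonal entries it acts as $r_1\xi_1+r_2\xi_2$, where
$$
r_i=\frac{1}{\varphi'(W_i)}\,\frac{\partial g}{\partial W_i}.
$$
In particular, the matrix $Y(\Wt)$ is strictly upper triangular.

Take $\rho_1,\rho_2,\Wt_{12},t_{12}$ as coordinates on the triangular locus. By $H$-equivariance, $Y(\Wt_{12})$ is linear in the last two of them. Conjugation by unipotent matrices changes $\Wt_{12}$ arbitrarily, but preserves $t_{12}$ and $Y(\Wt_{12})$. Thus $Y(\Wt_{12})=w'(\rho_1,\rho_2)t_{12}$, with $w'$ regular on the generic product of level curves. By~\eqref{triang}, the equality $[X,Y](\Wt_{12})=0$ is the equation of Lemma~3. Hence $r_1=r_2$. This means that $dg\wedge d(\varphi(W_1)+\varphi(W_2))=0$, a contradiction.
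\hfill $\square$

\section{Integrable Hamiltonians}

\subsection{Reflexive polygons}

In this subsection we consider Case~I. Let $\mathbb{F}$ be the free group on $u,v$. By Nielsen's theorem~\cite{MKS}, $\mathrm{Out}(\mathbb{F})=\GL_2(\ZZ)$. So every basis of $\ZZ^2$ lifts to a free basis of~$\mathbb{F}$, uniquely up to simultaneous conjugation. A primitive vector $\alpha$ determines the class $[\alpha]\in|A|$ of the primitive elements of $\mathbb{F}$ lying over it.

{\bf Lemma 4}.
An automorphism of $\mathbb{F}$ multiplies the bracket on $|A|$ by the determinant of its image in $\GL_2(\ZZ)$.

{\sc Proof}.
By~\eqref{Xf}, the exchange of $u$ and $v$ changes the sign. It remains to consider the generators $u$ and $v'=vu$. Let $p,p'$ be the cyclic derivatives of $f$ with respect to them. Then $\partial_vf=up'$ and $\partial_uf=p+p'v$. Using~\eqref{cyc} in the new generators, we get
$$
X_f(u)=uv'p',\qquad X_f(v')=-v'(pu-[v',p'])=-v'up .
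$$
These are again the formulas~\eqref{Xf}.
\hfill $\square$

Let $\Delta$ be a reflexive polygon. Its nonzero lattice points are primitive. For two such points $\alpha,\beta$ we define a class $\alpha*\beta\in|A|$. Put $\alpha*(-\alpha)=0$, and $\alpha*\alpha=|y^2|$, where $|y|=[\alpha]$. Otherwise, let $d=|\det(\alpha,\beta)|$. We will see below that $(\beta-\alpha)/d$ is a lattice vector. Lift the basis $((\beta-\alpha)/d,\alpha)$ to a free basis $(x,y)$ and put
$$
\alpha*\beta=|x^dy^2| .
$$
Passing to the basis $(x^{-1},x^dy)$ shows that $\alpha*\beta=\beta*\alpha$. The definition is compatible with automorphisms of~$\mathbb{F}$.

{\bf Theorem 3}.
Let $\Delta$ be a reflexive polygon, and let $a_\alpha\in\CC$ be arbitrary, where $\alpha$ runs over the nonzero lattice points of~$\Delta$. Then the elements
$$
h=\sum_\alpha a_\alpha[\alpha],\qquad f=\sum_{\alpha,\beta}a_\alpha a_\beta\;\alpha*\beta
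$$
satisfy $\{h,f\}=0$, and $\bar f-\bar h^2$ is constant.

{\sc Proof}.
The last statement is clear. By the list of the sixteen reflexive polygons~\cite{PRV}, up to $\GL_2(\ZZ)$ either $\Delta$ lies in the strip $\mathbb{R}\times[-1,1]$, or $\Delta$ is the triangle with the vertices $(1,-1)$, $(1,2)$, $(-2,-1)$. By Lemma~4, it is enough to treat these two situations.

{\em The strip.}
The polygon meets the horizontal axis inside $[-1,1]$. So if it contains $(i,1)$ and $(j,-1)$, then $|i+j|\leq2$. Thus $h=|\tilde h|$, where
$$
\tilde h=a(u)+P+Q,\qquad a(u)=a_1u+a_{-1}u^{-1},\quad P=v\,b(u),\quad Q=k(u)\,v^{-1},
$$
and the Laurent polynomial $e=bk$ has the form $\sum_{|i|\leq2}e_iu^i$. Put $u'=vuv^{-1}=c^{-1}u$.

Let us compute~$f$. For two distinct points on the same horizontal side, $(\beta-\alpha)/d=(\pm1,0)$. For these pairs, for equal points and for $d=1$, the class $\alpha*\beta$ is the class of the product of the corresponding monomials of~$\tilde h$. Apart from opposite points, there remain the pairs $\alpha=(j,-1)$, $\beta=(i,1)$ with $i+j=\pm2$. Here $d=2$, and we may take $x=vu^{(i-j)/2}$, $y=u^jv^{-1}$. We get $\alpha*\beta=|u^{\pm1}u'^{\pm1}|$. Therefore, up to a constant,
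\begin{equation}\label{f}
f=|\tilde h^2|+2e_2|uu'-u^2|+2e_{-2}|u^{-1}u'^{-1}-u^{-2}| .
\end{equation}

For a Laurent polynomial $b$, let $\Theta_b(z)$ be the derivative of $b(u)$ in the direction~$uz$. The operator $\Theta_b$ commutes with left and right multiplications by~$u$, and
$$
\Theta_e(z)=\Theta_b(z)k+b\,\Theta_k(z)=\Theta_k(z)b+k\,\Theta_b(z).
$$
Put $X=X_h$ and $\dot a=a_1u-a_{-1}u^{-1}$. By~\eqref{Xf},
$$
X(u)=u(P-Q),\qquad X(v)=-v\bigl(\dot a+\Theta_b(v)+\Theta_k(v^{-1})\bigr).
$$
Since $X(b(u))=\Theta_b(v)b-k\,\Theta_b(v^{-1})$, and similarly for~$k$, it follows that
$$
X(P)=-P\dot a-v\,\Theta_e(v^{-1}),\qquad X(Q)=\dot aQ+\Theta_e(v)v^{-1}.
$$
Checking the monomials $u^i$ with $|i|\leq2$, we find
$$
\Theta_e(v)v^{-1}-v\,\Theta_e(v^{-1})=e(u)-e(u')+e_2[u,u']-e_{-2}[u^{-1},u'^{-1}].
$$
Moreover, $e(u)-e(u')=[Q,P]$ and $X(a(u))=a_1u(P-Q)-a_{-1}(P-Q)u^{-1}$. Adding up, we obtain
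\begin{equation}\label{Xh}
X(\tilde h)=[\tilde h,\,P+a_{-1}u^{-1}]+e_2[u,u']-e_{-2}[u^{-1},u'^{-1}].
\end{equation}
Hence
\begin{equation}\label{Xh2}
X|\tilde h^2|=2e_2\bigl|\tilde h[u,u']\bigr|-2e_{-2}\bigl|\tilde h[u^{-1},u'^{-1}]\bigr| .
\end{equation}

Now let $z=u^{\pm1}$ and $z'=u'^{\pm1}$. Since $X(c)=0$, we have $X(u')=u'(P-Q)$, and so
$$
X|zz'-z^2|=\pm\bigl|(P-Q)(zz'+z'z-2z^2)\bigr| .
$$
The relations $Pz=z'P$ and $zQ=Qz'$ give $|Pzz'|=|Pz^2|$ and $|Qz'z|=|Qz^2|$. Also, $|a(u)[z,z']|=0$. Thus
$$
X|zz'-z^2|=\mp\bigl|(P+Q)[z,z']\bigr|=\mp\bigl|\tilde h[z,z']\bigr| .
$$
Together with~\eqref{f} and~\eqref{Xh2}, this shows that $X(f)=0$.

{\em The triangle.}
After removing any one vertex, the remaining lattice points span a reflexive polygon which is equivalent to a polygon in the strip. So all the classes $\alpha*\beta$ are defined. Further, $\{h,f\}$ is a cubic form in the $a_\alpha$ which vanishes when the coefficient of any vertex is zero. It remains to check the monomial formed by the three vertices.

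The automorphism $\sigma(u)=v$, $\sigma(v)=(uv)^{-1}$ has order three and determinant~1, and it permutes the vertices cyclically. So we have to prove that $(1+\sigma+\sigma^2)S=0$, where
$$
S=\bigl\{[(1,-1)],\ (-2,-1)*(1,2)\bigr\}.
$$
With $x=uv$ and $y=v^{-1}u^{-2}$ we get $(-2,-1)*(1,2)=|x^3y^2|=|cu^{-1}v|$. The Hamiltonian derivation of $[(1,-1)]=|uv^{-1}|$ sends $u$ to $-u^2v^{-1}$ and $v$ to $-vuv^{-1}$. It kills $c$ and sends $u^{-1}v$ to
$$
uv^{-1}u^{-1}v-u^{-1}vuv^{-1}=v^{-1}c^{-1}v-u^{-1}c^{-1}u .
$$
Hence $S=\Phi(v)-\Phi(u)$, where $\Phi(z)=|cz^{-1}c^{-1}z|$. Finally, $\sigma(c)=(uv)^{-1}c\,(uv)$, and therefore
$$
\sigma\Phi(u)=\Phi\bigl((uv)v(uv)^{-1}\bigr)=\Phi(cv)=\Phi(v).
$$
So $S=(\sigma-1)\Phi(u)$, and the sum over the powers of $\sigma$ vanishes.
\hfill $\square$

{\bf Remark 1}.
If $e_2=e_{-2}=0$, then~\eqref{Xh} is a Lax equation and all $|\tilde h^m|$ are trace integrals. This applies to the Kontsevich system, for which such an equation was given in~\cite{WE}.

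\subsection{The classification}

A Laurent polynomial is called {\em nondegenerate} if its restriction to each edge of its Newton polygon has no multiple roots in $\CC^*$. This is a generic condition on the coefficients.

{\bf Theorem 4}.
Let $W\in\CC[u^{\pm1},v^{\pm1}]$ be nondegenerate, and let the origin be an interior point of its Newton polygon~$\Delta$. For the bracket~\eqref{bracket}, the following are equivalent:

a) some lift of $W$ has a higher symmetry;

b) some lift of $W$ has an additional trace integral;

c) some lift of $W$ is Liouville integrable on $2\times2$ matrices;

d) $\Delta$ is reflexive.

\noindent
If these conditions fail, then no lift of $W$ is Liouville integrable on $N\times N$ matrices for any $N\geq2$.

{\sc Proof}.
By Proposition~2, all lifts of $W$ are admissible. By a theorem of A.~Khovanskii~\cite{Khov}, the generic level curve of $W$ is irreducible, and its genus is the number of interior lattice points of~$\Delta$. If $\Delta$ is not reflexive, then this genus is at least two, and Theorems~1 and~2 apply.

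Let $\Delta$ be reflexive. We may drop the constant term of~$W$. Take $h$ and $f$ from Theorem~3. The integral $f$ is additional, since $\bar f$ is quadratic in~$W$. This gives a) and~b).

On $\cM_2$, the functions $\tr h$, $\tr f$, $\tr t^2$ commute pairwise. On diagonal representations the first two are $W_1+W_2$ and $W_1^2+W_2^2+\mathrm{const}$. The third vanishes there, but not identically. So the three functions are algebraically independent, and c) holds.
\hfill $\square$

{\bf Example 3}.
Let $h=|U(u)+V(v)|$, where each of the Laurent polynomials $U,V$ contains both positive and negative powers. Then $\bar h$ is nondegenerate, and the vertices of its Newton polygon lie on the axes. By Theorems~1 and~3, $h$ has a higher symmetry if and only if $U$ and $V$ involve only the exponents $0,\pm1$.

We finish with the basic Hamiltonian of Case~II.

{\bf Corollary 2}.
Let $h=|v^2/2+U(u)|$ for a polynomial~$U$, so that $\ddot u=-U'(u)$. If $\deg U\geq5$, then $h$ has no higher symmetries and no additional trace integrals, and it is not Liouville integrable on $N\times N$ matrices for any $N\geq2$. If $\deg U\leq4$, then $h$ has an additional trace integral.

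{\sc Proof}.
The first statement follows from Example~1 and Theorems~1 and~2.

Let $U=\sum_{i\leq4}a_iu^i$ and $\tilde h=v^2/2+U(u)$. Then $X=X_h$ satisfies $X(u)=v$ and $X(v)=-U'(u)$. Checking the monomials of~$U$, we get $X(\tilde h)=[t,b]$ with $b=a_3u/2+a_4u^2$. Hence $X|\tilde h^2|=|t[b,v^2]|$. Since $[u,v^2]=tv+vt$, we have
$$
|t[u,v^2]|=2X|t^2u|,\qquad |t[u^2,v^2]|=X|t^2u^2+tutu| .
$$
So $f=|\tilde h^2-a_3t^2u-a_4(t^2u^2+tutu)|$ is a trace integral. It is additional, because $\bar f=\bar h^2$.
\hfill $\square$

\end{document}
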